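\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{algm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\inv}{\Phi^{\leftarrow}}

\title{Rare-event simulation of heavy-tailed iterated random functions
in bounded expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be the stationary solution of $Z_{n+1}=\Psi_{n+1}(Z_n)$, where the
$\Psi_n$ are i.i.d.\ nondecreasing functions that are close to affine and whose
coefficients have heavy-tailed logarithms. We construct an unbiased estimator of
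$\P(Z>x)$ whose relative variance tends to zero as $x\to\infty$ and whose
expected running time is bounded in $x$. We need first logarithmic moments and a
subexponential integrated tail, but no higher moments and no irreducibility. This
strengthens the strong efficiency theorem of Chen, Rhee and Zwart. The result
covers stochastic perpetuities and the maximum of a random walk, including
regularly varying increments of every index above $1$; earlier estimators had both
finite variance and finite expected running time only from index $3/2$ on. We also
show that the result is false if monotonicity is dropped.
\end{abstract}

\section{Introduction}
Let $\{\Psi_n\}_{n\ge1}$ be i.i.d.\ random functions from $[0,\infty)$ to
$(0,\infty)$, and consider the Markov chain $Z_{n+1}=\Psi_{n+1}(Z_n)$. Write
$\Psi_{k:n}=\Psi_k\circ\cdots\circ\Psi_n$. Under the conditions of
Section~\ref{sec:model}, the backward iterates $Z^{(n)}\triangleq\Psi_{1:n}(0)$
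increase to a random variable $Z$ whose law is stationary for the chain. Our aim is
to estimate $\P(Z>x)$ for large $x$.

Two examples should be kept in mind. If $\Psi_n(z)=A_nz+B_n$, then $Z$ is the
stochastic perpetuity $\sum_{n\ge0}B_{n+1}A_1\cdots A_n$. If
$\Psi_n(z)=\max(A_nz,1)$, then $\log Z$ is the maximum of the random walk with
increments $\log A_n$, and so the stationary waiting time in a single-server queue.
Simulation of such recursions under Cram\'er's condition is treated by
\citet{BLZ} and \citet{CDV}. We study the subexponential case, in which the
asymptotics of $\P(Z>x)$ are due to \citet{Dy}; see also \citet{Ko}.

An unbiased estimator $L(x)$ is called strongly efficient if
$\operatorname{Var}L(x)/\P(Z>x)^2$ is bounded. It has vanishing relative error if
this ratio tends to $0$. The work closest to ours is \citet{CRZ}, whose arXiv
numbering we use. They bound $\log Z$ by the maximum of a random walk with
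increments in the class $S^*$ and apply the change of measure of \citet{BG} to that
walk. Their main result, Theorem~6, is that the resulting estimator is strongly
efficient. That estimator depends on the whole sequence $\{\Psi_n\}$. Their
Theorem~11 gives a version that terminates, under a further moment condition and
by an argument that uses irreducibility. No bound on the running time is given.

The running time is a real difficulty, even for the probability that a random walk
crosses a level $b$. Suppose that the increments are regularly varying with index
$\alpha>1$. For $\alpha<2$ the crossing time, given that it is finite, has infinite
mean. \citet{BL} and \citet{MJB} obtain strong efficiency in expected time $O(b)$
for $\alpha>3/2$, and the latter obtain vanishing relative error in time $O(b)$
when the variance is finite. They also prove that for $\alpha<3/2$ no estimator in
their framework has both finite variance and finite expected running time. As far as
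we know, bounded running time has been achieved only when the ladder height law is
explicit, as in the M/G/1 queue \citep{AK}.

In this paper we construct an estimator $L(x)$, with running time $\mathcal T(x)$,
such that
\begin{equation}\label{eq:goal}
\E L(x)=\P(Z>x),\qquad
\lim_{x\to\infty}\frac{\operatorname{Var}L(x)}{\P(Z>x)^2}=0,\qquad
\sup_{x>0}\E\mathcal T(x)<\infty .
\end{equation}
This is Theorem~\ref{thm:main}. The class $S^*$ is replaced by the weaker
requirement of a subexponential integrated tail, and only first logarithmic moments
are used. In particular, \eqref{eq:goal} holds for random walks with any $\alpha>1$.
We assume that $\Psi_n$ is nondecreasing, whereas \citet{CRZ} assume only that
$Z^{(n)}$ increases. Their conditions imply monotonicity whenever the support of $Z$
is an interval (Proposition~\ref{prop:CRZ}). Without monotonicity their conditions
do not allow even finite variance together with finite expected running time
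(Theorem~\ref{thm:neg}).

The idea is easiest to see for a random walk with increment $X$ and
$\mu=-\E X$. The tail $u$ of its maximum satisfies, for $t\ge0$,
\begin{equation}\label{eq:idea}
\mu u(t)=\int_0^\infty\!\P(X>r)[u(t-r)-u(t)]\,dr
+\int_0^\infty\!\P(X<-r)[u(t)-u(t+r)]\,dr .
\end{equation}
The range $r>t$ of the first integral gives the known asymptotics and needs no
path simulation. What remains is a mixture of probabilities of intervals. Long
intervals have small total weight, so we can estimate their probabilities by calling
the algorithm recursively. For a short interval near $t$ we simulate excursions
that jump above $t$. Such an excursion is long, but it spends only a few steps in
the interval. It is therefore enough to simulate it rarely, and the two effects
balance.

Several of the tools are known. Identities such as \eqref{eq:idea} are related to
implicit renewal theory \citep{Go} and to martingale control variates \citep{HG}.
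The recursion is a von Neumann--Ulam scheme \citep{FL}. The excursions are generated
by splitting \citep[see][]{DD}, with the importance function of \citet{BG}, and the
dominating walk is an idea of \citet{CRZ}. We also use the lagged coupling and
randomization of \citet{GR} and \citet{RG}, the duality of \citet{Si} and
\citet{AS}, and unbiased estimation of a reciprocal \citep{BCG,MKJ}.

Our estimator differs from that of \citet{CRZ} in ways that matter in practice. It
can take negative values. It uses the exact value of the drift, the inverses of the
maps, and one size-biased distribution. We have not optimized its constants, and we
report no numerical experiments.

Section~\ref{sec:prelim} collects facts on subexponential laws.
Section~\ref{sec:model} gives the assumptions and the model of computation.
Section~\ref{sec:local} treats short intervals, and Section~\ref{sec:main} contains
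the main theorem. Section~\ref{sec:neg} gives the counterexample. Two proofs are
deferred to the appendix.

\section{Notations and Preliminary Results}\label{sec:prelim}
We write $y^+=\max(y,0)$, and $\|\cdot\|_2$ is the $L^2$ norm. The letter $c$
denotes a positive finite constant that may change from line to line. It may depend
on the model and on tuning constants, but not on levels or starting points.

\begin{defn}
A random variable $W\ge0$ with tail $V(t)=\P(W>t)>0$ is subexponential if
$\P(W_1+W_2>t)\sim2V(t)$ as $t\to\infty$, where $W_1,W_2$ are independent copies of
$W$.
\end{defn}

A subexponential tail is long, that is, $V(t-r)\sim V(t)$ for each $r$. Any tail
asymptotic to a positive multiple of it is again subexponential
\citep[Chapter~3]{FKZ}. A law in $S^*$ has a subexponential integrated tail
\citep{Kl}.

Let $\xi$ be integrable with $\E\xi<0$. Put $\bar F(t)=\P(\xi>t)$ and
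$\bar F_I(t)=\E(\xi-t)^+$. Let $W$ be independent of $\xi$, with density
$\bar F/\E\xi^+$ on $(0,\infty)$, and assume that $W$ is subexponential. Its tail
$V$ equals $\bar F_I/\E\xi^+$ on $[0,\infty)$ and $1$ on $[-\infty,0]$. Let $S_n$ be
the random walk with increments distributed as $\xi$, let $M=\max_{n\ge0}S_n$, and
let $\tau=\inf\{n\ge1:S_n\le0\}$. The Pakes--Veraverbeke theorem
\citep[Theorem~5.2]{FKZ} states that $\P(M>t)\sim\bar F_I(t)/|\E\xi|$. Together with
the classical duality for ladder heights \citep[Chapter~VIII]{As}, it gives
\begin{equation}\label{eq:PV}
\P(M>t)\le cV(t),\qquad
\E\sum_{n=0}^{\tau-1}\I{S_n>t}=\frac{\P(M>t)}{\P(M=0)}\le cV(t),\qquad t\in\R .
\end{equation}

\begin{lemma}\label{lem:tail}
The following hold, the inequalities for all $t\in\R$.
\begin{description}
\item[a)] $V(t-1)\le cV(t)$ and $\bar F(t)\le cV(t)$.
\item[b)] If a measure $\lambda$ satisfies $\lambda((s,\infty))\le c_1V(s)$ for all
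$s\in\R$, then $\int V(t-y)\lambda(dy)\le c\,c_1V(t)$. In particular,
$\P(\xi+W>t)\le cV(t)$.
\item[c)] $\int_0^t\big(V(t-\rho)/V(t)-1\big)\bar F(\rho)\,d\rho\to0$ as
$t\to\infty$.
\item[d)] Let $\phi(r)=\P(W\le r<W+\xi)$ and $\phi_k=\sup_{k\le r<k+1}\phi(r)$. Then
$\sum_{k\ge0}\phi_kV(t-k)\le cV(t)$.
\end{description}
\end{lemma}
\begin{proof}
Part a) follows from the long tail and $\bar F(t)\le\bar F_I(t-1)$. In b) the
integral equals $\E\lambda((t-W,\infty))\le c_1\P(W_1+W_2>t)$. For c), note that
\[
\int_0^tV(t-\rho)\bar F(\rho)\,d\rho=\E\xi^+\big[\P(W_1+W_2>t)-V(t)\big]
\sim\E\xi^+\,V(t).
\]
For d), we have $\phi_k\le\E[\bar F(k-W);k\ge W-1]$. For fixed $w$, the sum of
$\bar F(k-w)$ over $k>t$, $k\ge w-1$ is bounded by a constant, and by
$\bar F_I(t-w-1)$ if $t-w\ge1$. Hence it is at most $cV(t-w)$. It follows that
$\sum_{k>t}\phi_k\le c\,\E V(t-W)\le cV(t)$, and b) applies.
\end{proof}

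\section{Stochastic Perpetuity and Iterated Random Functions}\label{sec:model}
\subsection{Assumptions and Examples}
\begin{assumption}\label{ass}
The vectors $(\Psi_n,A_n,B_n,K_n)$ are i.i.d.\ copies of $(\Psi,A,B,K)$. Here
$A,B,K>0$, the function $\Psi:[0,\infty)\to(0,\infty)$ is continuous and
nondecreasing, and
\[
|\Psi(z)-Az|\le B,\qquad \Psi(z)\le K\max(z,1),\qquad z\ge0 .
\]
\begin{description}
\item[a)] $\log A$, $\log^+B$ and $\log^+K$ are integrable, and
$\mu\triangleq-\E\log A>0$.
\item[b)] With $H(t)\triangleq\E(\log K-t)^+$, the tail $\min(1,H)$ is
subexponential.
\item[c)] $\E(\log\Psi(z)-t)^+\sim H(t)$ as $t\to\infty$, for each $z>0$.
\end{description}
\end{assumption}

\begin{example}\label{ex}
If $\Psi(z)/z$ is nonincreasing, we can take $K=\Psi(1)$. Then
$\Psi(z)\ge K\min(z,1)$, so c) follows from b). This covers the perpetuity, with
$K=A+B$, and the random walk, with $K=\max(A,1)$ and $B=1$. In these two cases
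Assumption~\ref{ass} asks only that $\E\log A\in(-\infty,0)$ and that
$\log^+\max(A,B)$ have a finite mean and a subexponential integrated tail. It also
covers the maps $(a_2z^2+a_1z+a_0)^{1/2}$ of \citet{Go} with positive coefficients,
for which $A=\sqrt{a_2}$ and $B=a_1/(2\sqrt{a_2})+\sqrt{a_0}$.
\end{example}

We call the hypotheses of Theorem~6 of \citet{CRZ}, including their Assumption~2,
the \emph{CRZ conditions}. They require that $\Psi$ be positive and Lipschitz with
$\E\log\operatorname{Lip}(\Psi)<0$, that $Z^{(n)}$ increase, and that
\[
Az+\underline B\le\Psi(z)\le Az^++\overline B,
\]
where $\underline B=B-D$ and $\overline B=B^++D$ in their notation. The variables
$\log A$, $\log^+|\underline B|$ and $\log^+\overline B$ are integrable, and a moment
of order greater than one is assumed. A variable within bounded distance of
$\log^+\max(A,\overline B)$ lies in $S^*$, and
\begin{equation}\label{eq:CRZ}
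\begin{aligned}
\P(\max(A,\underline B)>y)&\sim\P(\max(A,\overline B)>y),\\
\P(A>y,\ \underline B\le-y)&=o\big(\P(\max(A,\overline B)>y)\big).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:CRZ}
Let the CRZ conditions hold. If $\Psi$ is nondecreasing, then Assumption~\ref{ass}
holds. If the support of $Z$ is an interval $[z_*,\infty)$, then the maps
$z\mapsto\Psi_n(\max(z,z_*))$ satisfy Assumption~\ref{ass} and define the same $Z$.
\end{prop}
The proof is in Appendix~\ref{app:CRZ}.

\subsection{The Upper Bounding Random Walk}
From now until Section~\ref{sec:neg}, Assumption~\ref{ass} is in force. By dominated
convergence we can choose $z_0\ge1$ so that
$\xi\triangleq\log\min(K,A+B/z_0)$ has negative mean. Since
$\log(\Psi(z_0)/z_0)\le\xi\le\log K$, we have $\bar F_I\sim H$, so
Section~\ref{sec:prelim} applies to $\xi$. We replace $\Psi$ by
$z\mapsto\Psi(z_0z)/z_0$, which only divides $Z$ by $z_0$. Put
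$\Phi(y)=\log\Psi(e^y)$ and $X=\log A$. Then $|\Psi(z)-Az|\le B$ still holds, and for
every $y\in\R$,
\begin{equation}\label{eq:norm}
\Phi(y)\le y^++\xi,\qquad X\le\xi,\qquad \E(\Phi(y)-t)^+\sim\bar F_I(t).
\end{equation}
Any further enlargement of the unit preserves these properties, with the same $\xi$.

The sequence $\log Z^{(n)}$ is nondecreasing and bounded by $M$. By continuity, the
law $\pi$ of its limit $\log Z$ is stationary for the chain $Y_n=\Phi_n(Y_{n-1})$ on
$\R$. Put
\[
u(t)=\pi((t,\infty)),\qquad \kappa=\E\xi^+/\mu,\qquad v(t)=\kappa V(t).
\]
Then $u\le cV$ by \eqref{eq:PV}, and $\pi((-\infty,0])\ge\P(M=0)>0$.

Let $\inv(s)=\sup\{y\in\R:\Phi(y)\le s\}$, with $\sup\emptyset=-\infty$. For real $y$
we have $\Phi(y)>s$ if and only if $y>\inv(s)$. From $|\Psi(z)-Az|\le B$ we get
\begin{equation}\label{eq:inv}
|\inv(s)-(s-X)|\le2Be^{-s}\qquad\text{whenever }Be^{-s}\le1/2 .
\end{equation}
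Finally, define the integrable variable $R\triangleq1+(\xi^+-X)+\log^+B$.

\subsection{The Model of Computation}
A \emph{map} means $\Phi$ together with $(A,B,K)$. The numbers $\mu$, $\E\xi^+$ and
$\E R$ are known. We charge unit cost for arithmetic, elementary functions, a uniform
variate, an evaluation of $\Phi$, $\inv$, $\bar F$ or $V$, and each of the following.
\begin{description}
\item[(P1)] Draw a map from $\P$, from $\P(\cdot\mid\xi>r)$, or from $R\,d\P/\E R$.
Draw $W$ given $W>t$.
\item[(P2)] For $r,t\ge0$, draw a list of maps, or a list of numbers $\rho$, whose
mean measures are respectively
\[
\frac{V(r-\xi)}{V(r)}\,d\P\qquad\text{and}\qquad
\frac{V(t-\rho)}{V(t)}\,\bar F(\rho)\I{0<\rho\le t}\,d\rho .
\]
Each list has at most $n_0$ entries, where $n_0$ is a constant.
\end{description}

\begin{rmk}
Both measures in (P2) have bounded mass, by Lemma~\ref{lem:tail}. The first list is
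obtained by evaluating $\P(\xi+W>r)$ and drawing maps given $\xi+W>r$. This is the
operation that \citet{BG} and \citet{CRZ} perform at every step. The second list is
the analogous operation for $W_1+W_2$.

If $V(t/2)\le cV(t)$, as for regularly varying tails, no convolution is needed. The
first measure is then at most $c\,[\P+\P(\cdot\mid\xi>r/2)]$. The second is at most
$c$ times the sum of the laws of $W$ and of $W$ given $W>t/2$. So (P2) follows from
(P1) by thinning.
\end{rmk}

\section{Excursions and Local Probabilities}\label{sec:local}
Let $C=(-\infty,0]$ and $\sigma=\inf\{n\ge1:Y_n\in C\}$. Define
\[
G(y,J)=\E_y\sum_{n=0}^{\sigma-1}\I{Y_n\in J},\qquad Q(y,\cdot)=\P_y(Y_\sigma\in\cdot).
\]
The law $\nu=\pi(\cdot\mid C)$ is invariant for $Q$, and Kac's formula gives
\begin{equation}\label{eq:kac}
m(J)\triangleq\frac{\pi(J)}{\pi(C)}=\int_C\nu(dy)\,G(y,J).
\end{equation}
In this section we estimate $m(J)$ for short intervals $J$.

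\subsection{Excursions}
We couple two $Q$-chains $U_j$ and $U_j'$ as follows. In each step, one fresh
sequence of maps is applied to both points, and each point stops at its own first
return to $C$. The chains need never meet, but the next lemma is a sufficient
substitute. It is proved in Appendix~\ref{app:coup}.

\begin{lemma}\label{lem:coup}
After a sufficiently large further change of unit, there is $\theta\in(0,1)$ such that
\[
\E|f(U_j)-f(U_j')|\le c\,\theta^j\sup|f|
\]
for all $j\ge0$, all starting points in $C$, and all bounded monotone $f:C\to\R$.
\end{lemma}

We assume that this change of unit has been made.

\begin{lemma}\label{lem:G}
\begin{description}
\item[a)] $G(y,(t,\infty))\le cV(t)$ for $y\in C$ and $t\in\R$. In particular,
$\E_y\sigma\le c$ on $C$.
\item[b)] $G(y,(s,s+1])\le cV(s-y^+)$ for all $y,s\in\R$.
\item[c)] $\sup_{y\in C}G(y,(s,s+1])=o(V(s))$ as $s\to\infty$.
\end{description}
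\end{lemma}
\begin{proof}
By \eqref{eq:norm}, $Y_n\le y^++S_n$ for $n\le\sigma$. If $y\in C$, then
$\sigma\le\tau$, and a) follows from \eqref{eq:PV}.

Choose $n_*$ with $\P(S_n\le-1\text{ for all }n\ge n_*)\ge1/2$. After a visit to
$(s,s+1]$ at a positive point, with probability at least $1/2$ there is no visit
before $\sigma$ that comes $n_*$ or more steps later. Hence $G(y,(s,s+1])$ is at most
$c$ times the probability of at least one visit. A visit requires $y^++M>s$, which
proves b).

For $y\in C$ and $s\ge0$, a visit requires $\max_{n<\tau}S_n>s$. Call the probability
of this event $h(s)$, and let $\tau_r=\inf\{n:S_n\le-r\}$. For $0<r<s$, the strong
Markov property and \eqref{eq:PV} give
\[
h(s)\,\E\tau_r\le\E\sum_{n<\tau}\I{S_n>s-r}\le cV(s-r).
\]
So $\limsup_sh(s)/V(s)\le c/\E\tau_r$, which tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{A Branching Sampler}
Fix $s\ge0$ and $J=(a_1,a_2]\subseteq(s,s+1]$, and put $I(y)=V(s-y^+)$. The next
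algorithm estimates $G(y,J)-G(y',J)$ for $y'\le y\le0$.

\begin{algm}\label{alg:branch}\leavevmode
\begin{description}
\item[STEP 0.] Start with one particle, with position $y$ and companion $y'$. Apply
STEPS 1 and 2 independently to every particle.
\item[STEP 1.] Let $y$ denote the position of the particle, and let $r=s-y^+$. Draw a
map from $\P$ and accept it with probability $\min\{1,I(\Phi(y))/I(y)\}$. If $r>0$,
also draw the first list in (P2), and accept each entry with probability
$(I(\Phi(y))-I(y))^+/V(r-\xi)$.
\item[STEP 2.] Each accepted map with $\Phi(y)>0$ produces a child at $\Phi(y)$.
Children that come from the list are called \emph{extra}. If the parent has a
companion $y'$ and $\Phi(y')>0$, the child has companion $\Phi(y')$. Otherwise it has
none.
\item[STEP 3.] Return
$D(y,y')=V(s)\big(\#\{\text{positions in }J\}-\#\{\text{companions in }J\}\big)$.
\end{description}
\end{algm}

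The acceptance probabilities are at most $1$ by \eqref{eq:norm}. We write $D(y)$ for
the output when there is no companion, and set $D(y',y)=-D(y,y')$.

\begin{lemma}\label{lem:branch}
For $y'\le y\le0$, Algorithm~\ref{alg:branch} has expected cost at most $c$, and
$D=D(y,y')$ satisfies
\begin{gather*}
\E D=G(y,J)-G(y',J),\qquad \E|D|^3\le cV(s)^3,\\
\E|D|\le\min\Big\{G(y,J)+G(y',J),\
\sum_{i=1}^2\big[G(y,(a_i,\infty))-G(y',(a_i,\infty))\big]\Big\}.
\end{gather*}
Likewise, $D(y)\ge0$ has mean $G(y,J)$ and obeys the same bounds on the cost and the
third moment.
\end{lemma}
\begin{proof}
The maps that produce children of a particle at $y$ have mean measure
$\I{\Phi(y)>0}I(\Phi(y))I(y)^{-1}d\P$. Let $Y_n'$ be the chain started at $y'$ and
driven by the same maps as $Y_n$, and regard it as absent from its own return time to
$C$ onwards. By induction over generations, for any initial particle $(y,y')$ with
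$y'\le y$ and any $f\ge0$,
\begin{equation}\label{eq:many}
\E\sum_{\text{particles}}f=\frac1{I(y)}\,\E\sum_{n<\sigma}f(Y_n,Y_n')\,I(Y_n).
\end{equation}
For $y\in C$ we have $I(y)=V(s)$. Taking $f=1$ and using Lemmas~\ref{lem:G}a) and
\ref{lem:tail}b), we see that the expected number of particles is at most $c$.

If a position or its companion lies in $J$, then the position exceeds $s$, where
$I=1$. So \eqref{eq:many} gives the mean of $D$. It also shows that $\E|D|$ is at most
the expected sum over $n<\sigma$ of $|\I{Y_n\in J}-\I{Y_n'\in J}|$. This gives both
bounds on $\E|D|$, because $\mathbf 1_J=\mathbf 1_{(a_1,\infty)}-\mathbf
1_{(a_2,\infty)}$ and $Y_n'\le Y_n$.

For the third moment, \emph{mark} a particle if its position or companion lies in
$(s,s+1]$, or if it has an extra child. Let $\mathcal N$ be the number of marked
particles, so that $|D|\le V(s)\mathcal N$. We claim that $\E\mathcal N\le c$ for
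every initial particle, whether or not $y\in C$.

Marks of the first kind contribute at most $c$, by \eqref{eq:many} and
Lemma~\ref{lem:G}b). A particle at $y$, with $r=s-y^+$, has on average at most
$\E(V(r-\xi)-V(r))^+/V(r)=\phi(r)/V(r)$ extra children. This is at most $c$ by
Lemma~\ref{lem:tail}b), which takes care of the initial particle. By \eqref{eq:many},
Lemma~\ref{lem:G}b) and Lemma~\ref{lem:tail}a), d), the other particles contribute at
most
\[
\frac1{I(y)}\sum_{k\ge0}\phi_k\,G\big(y,(s-k-1,s-k]\big)
\le\frac c{V(s-y^+)}\sum_{k\ge0}\phi_kV(s-y^+-k)\le c .
\]
This proves the claim.

An unmarked particle has at most one child. Hence the most recent common ancestor of
any $k$-tuple of marked particles is marked. Sorting the tuples by this ancestor gives
\[
\mathcal N^k=\sum_{i\text{ marked}}\Big[\Big(1+\sum_j\mathcal N_{ij}\Big)^k
-\sum_j\mathcal N_{ij}^k\Big],
\]
where $\mathcal N_{ij}$ counts the marks in the subtree of the $j$th child of $i$.
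There are at most $n_0+1$ children, and their subtrees are conditionally independent.
Each $\mathcal N_{ij}$ occurs in the bracket only with powers less than $k$. By
induction, $\E\mathcal N^k\le c\,\E\mathcal N\le c$ for $k=2,3$.
\end{proof}

For an interval $J\subseteq C$ we have $G(y,J)=\mathbf 1_J(y)$ on $C$. In that case we
put $s=0$, $D(y)=\mathbf 1_J(y)$ and $D(y,y')=D(y)-D(y')$. The conclusions of
Lemma~\ref{lem:branch} remain true if each $G(\cdot,(a_i,\infty))$ is replaced by
$\mathbf 1_{(a_i,\infty)}$.

\subsection{The Local Estimator}
\begin{algm}\label{alg:local}
The input is an interval $(a,b]$ with $-\infty\le a<b<\infty$.
\begin{description}
\item[STEP 0.] Fix $q\in(\theta^{1/5},1)$. Cut the interval at the points
$0,1,2,\dots$ and apply STEPS 1 and 2 to each piece.
\item[STEP 1.] Set $U_0'=0$ and draw $U_0$ from $Q(0,\cdot)$. Draw $N$ with
$\P(N=j)=(1-q)q^j$ for $j\ge0$, and run the coupled chains for $N$ steps.
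\item[STEP 2.] Compute $D(0)+D(U_N,U_N')/((1-q)q^N)$.
\item[STEP 3.] Return the sum $\hat m((a,b])$ of these values.
\end{description}
\end{algm}

Define the measure $\lambda=\sum_{j\ge0}q^jQ^jG(0,\cdot)$. By Lemma~\ref{lem:G} it is
finite, and
\begin{equation}\label{eq:lambda}
\lambda((t,\infty))\le cV(t),\qquad \lambda((t,t+\ell])=o(V(t))\quad
\text{for each fixed }\ell .
\end{equation}

\begin{prop}\label{prop:local}
For $J=(a,b]$, the estimator $\hat m(J)$ has mean $m(J)$ and expected cost at most
$c(1+b^+-a^+)$, and
\[
\|\hat m(J)\|_2\le c\,(1+b^+-a^+)\,V(a)^{7/8}\lambda(J)^{1/8}.
\]
\end{prop}
\begin{proof}
By Minkowski's inequality and Lemma~\ref{lem:tail}a), it suffices to treat one piece
$J$, with its level $s$. The cost bound follows from Lemmas~\ref{lem:G}a) and
\ref{lem:branch}.

Let $D_j=D(U_j,U_j')$ and $x_j=Q^jG(0,J)$, so that $\E D_j=x_{j+1}-x_j$. For
$a_i\ge0$, the function $G(\cdot,(a_i,\infty))$ is nondecreasing on $C$ and bounded by
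$cV(a_i)$. Hence Lemmas~\ref{lem:coup} and \ref{lem:branch} give
\[
\E|D_j|\le c\,\theta^jV(s),\qquad \E|D_j|\le x_j+x_{j+1}\le q^{-j-1}\lambda(J).
\]
We take the geometric mean of these bounds and use
$\E D_j^2\le(\E|D_j|)^{1/2}(\E|D_j|^3)^{1/2}$. This yields
\[
\E D_j^2\le c\,(\theta/q)^{j/4}V(s)^{7/4}\lambda(J)^{1/4}.
\]
Since $q^5>\theta$, the series $\sum_jq^{-j}\E D_j^2$ is at most
$cV(s)^{7/4}\lambda(J)^{1/4}$. The same bound holds for $\E D(0)^2$, because
$x_0\le\lambda(J)\le cV(s)$.

The mean of the estimator is $x_0+\sum_j(x_{j+1}-x_j)=\lim_jx_j$. On $C$, the function
$G(\cdot,J)$ is a difference of two bounded monotone functions. Apply
Lemma~\ref{lem:coup} with one chain started at $0$ and the other from $\nu$. By
\eqref{eq:kac}, the limit is $m(J)$.
\end{proof}

\section{Vanishing Relative Error in Bounded Time}\label{sec:main}
\subsection{A Balance Identity}
We first extend \eqref{eq:idea} to general maps. Write $\Delta(a,b)=u(a)-u(b)$, with
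$u(-\infty)=1$. For $t\ge0$ and $r>0$, let $s_r=t+\xi^++R+r$. Let $J_r$ be the
left-open, right-closed interval with endpoints $\inv(s_r)$ and $s_r-X$.

By \eqref{eq:inv}, $J_r$ has length at most $e^{-t-r}$, and it lies in $(t,\infty)$.
Fix $y$ and define $r_0$ by $s_r-X-y=r-r_0$. If $y\in J_r$, then $|r-r_0|\le1$, and
therefore $|r-r_0|\le e^{1-t-r_0}$ and $e^r\le e^{r_0+1}$. Integrating first over $r$,
we find that every measure $\lambda'$ satisfies
\begin{equation}\label{eq:tiny}
\int_0^\infty e^r\lambda'(J_r)\,dr\le2e^{2-t}\lambda'((t,\infty)).
\end{equation}

\begin{lemma}\label{lem:id}
For $t\ge0$,
\begin{align*}
\mu u(t)={}&\E\int_0^{\xi^+}\Delta\big(\inv(t+\xi-\rho),t\big)\,d\rho
+\E\int_0^{\xi^+-X}\Delta(t,t+r)\,dr\\
&+\E\int_{t+\xi^+}^\infty\Delta\big(\inv(s),s-X\big)\,ds ,
\end{align*}
and all three terms converge absolutely.
\end{lemma}
\begin{proof}
By stationarity, $\E u(\inv(s))=u(s)$. Integrating over $s\in(t,T)$ gives
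\[
0=\E\Big[\int_t^T\Delta(\inv(s),s-X)\,ds+\int_{t-X}^tu(s)\,ds
-\int_{T-X}^Tu(s)\,ds\Big].
\]
By \eqref{eq:tiny} with $\lambda'=\pi$, we have
$\int_t^\infty|\Delta(\inv(s),s-X)|\,ds\le\xi^++R+2e^2$. The other two integrals are
bounded by $|X|$. So we may let $T\to\infty$, and the last integral disappears.
Splitting the first one at $t+\xi^+$ gives
\[
0=\E\Big[\int_0^{\xi^+}\!u(\inv(t+\xi-\rho))\,d\rho-\int_0^{\xi^+-X}\!u(t+r)\,dr
+\int_{t+\xi^+}^\infty\!\Delta(\inv(s),s-X)\,ds\Big].
\]
It remains to add $\mu u(t)=\E[(\xi^+-X)-\xi^+]\,u(t)$.
\end{proof}

\subsection{The Recursive Estimator}
The next algorithm samples the terms of Lemma~\ref{lem:id}. It has tuning constants
$\ell\ge1$ and $t_1\ge0$. It also has a parameter $p\in[0,1]$, which stands for the
unknown number $\pi(C)$. All calls use fresh randomness.

\begin{algm}\label{alg:rec}
The input is a level $t\in[-\infty,\infty)$, and the output is $\hat u(t)$.
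\begin{description}
\item[STEP 0.] If $t\le t_1$, return $1-p\,\hat m((-\infty,t])$, where
$\hat m(\emptyset)=0$.
\item[STEP 1.] Draw $\rho$ as $W$ given $W>t$, and then a map given $\xi>\rho$. Set
$a_0=\inv(t+\xi-\rho)$.
\item[STEP 2.] Form triples $(\omega,a,b)$ in two ways.

(i) Draw the second list in (P2). For each entry $\rho$, draw a map given $\xi>\rho$
and form $\big(V(t)/(\mu V(t-\rho)),\ \inv(t+\xi-\rho),\ t\big)$.

(ii) Draw a map from $R\,d\P/\E R$ and $r$ uniformly from $(0,R)$. With
$s=t+\xi^++r$, form $(\E R/\mu,\ \inv(s),\ s-X)$. If $r<\xi^+-X$, also form
$(\E R/\mu,\ t,\ t+r)$.
\item[STEP 3.] Draw a map from $\P$ and an exponential variable $r$ with mean $8$.
Form the triple $(8e^{r/8}/\mu,\ \inv(s_r),\ s_r-X)$.
\item[STEP 4.] Call a triple \emph{short} if $|a-b|\le\ell$, and \emph{long}
otherwise. For a short triple set
$\hat\Delta=\operatorname{sgn}(b-a)\,p\,\hat m((a\wedge b,a\vee b])$. For a long
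triple set $\hat\Delta=\hat u(a)-\hat u(b)$.
\item[STEP 5.] Return
$\big(v(t)\hat u(a_0)+\sum_{\text{triples}}\omega\hat\Delta\big)\big/(1+v(t))$.
\end{description}
\end{algm}

STEP 1 and STEP 2(i) sample the parts $\rho>t$ and $\rho\le t$ of the first term in
Lemma~\ref{lem:id}. STEP 2(ii) and STEP 3 sample the other two terms. Since
$\bar F_I(t)=\mu v(t)$, the lemma says that
\begin{equation}\label{eq:fix}
(1+v(t))\,u(t)=v(t)\,\E u(a_0)+\E\sum_{\text{triples}}\omega\,\Delta(a,b).
\end{equation}

\begin{prop}\label{prop:rec}
Let $\ell$ be large enough, and then let $t_1$ be large enough. For every $p\in[0,1]$,
the expected cost of Algorithm~\ref{alg:rec} is bounded in $t$, and
$\sup_{t\le t_1}\|\hat u(t)\|_2<\infty$. The function
\[
\epsilon(t)\triangleq\|\hat u(t)-v(t)\|_2/V(t),\qquad t\ge0,
\]
is bounded and tends to $0$ as $t\to\infty$. If $p=\pi(C)$, then $\E\hat u(t)=u(t)$
for all $t$.
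\end{prop}
\begin{proof}
\emph{The levels produced by one call.} For $y\le0$ we have $\Phi(y)\le\xi$, so by
\eqref{eq:norm},
\begin{equation}\label{eq:a0}
\P(a_0<y)=\frac1{\bar F_I(t)}\,\E\int_t^{\max(\xi,t)}\I{\Phi(y)>t+\xi-\rho}\,d\rho
=\frac{\E(\Phi(y)-t)^+}{\bar F_I(t)}\to1 .
\end{equation}

STEP 2 produces at most $n_1=n_0+2$ triples. By \eqref{eq:norm}, $a,b\ge t-\rho$ in
(i) and $a,b\ge t$ in (ii). With $c_0=\E R/\mu$, every triple of STEP 2 therefore
satisfies
\begin{equation}\label{eq:w}
a,b\ge0,\qquad \omega V(a\wedge b)\le c_0V(t).
\end{equation}
These triples also stay near $t$, in the sense that
\begin{equation}\label{eq:tight}
\lim_{k\to\infty}\limsup_{t\to\infty}
\E\,\#\{\text{triples of STEP 2 with }|a-t|+|b-t|>k\}=0 .
\end{equation}
Indeed, in (ii) the law of the map and of $r$ does not depend on $t$. In (i), by
Lemma~\ref{lem:tail}c), the mean measure of the map and $\rho$ converges in total
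variation to the finite measure $\I{0<\rho<\xi}\,d\rho\,d\P$. For a fixed map and fixed
$r$ or $\rho$, the offsets $a-t$ and $b-t$ have finite limits by \eqref{eq:inv}. This
proves \eqref{eq:tight}.

Fix $\delta\in(0,1/6]$ with $(\kappa+2c_0\sqrt{n_1})\sqrt\delta\le1/2$. The triple of
STEP 3 is always short. By \eqref{eq:a0} and \eqref{eq:tight}, we can choose $\ell$
and then $t_1$ so that
\[
\P(a_0>0)\le\delta,\qquad \E\,\#\{\text{long triples}\}\le\delta
\qquad\text{for all }t>t_1 .
\]

\emph{Cost.} A call at a level above $t_1$ makes on average at most $3\delta\le1/2$
further calls at such levels. By Proposition~\ref{prop:local}, all its other work has
expected cost at most $c$. Hence the recursion terminates, and its expected cost is
bounded. The same proposition gives
\begin{equation}\label{eq:base}
\sup_{a\le t_1}\|\hat u(a)\|_2\le c,\qquad \lim_{a\to-\infty}\|\hat u(a)-1\|_2=0 .
\end{equation}

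\emph{Second moment.} For $t>t_1$,
\[
|\hat u(t)-v(t)|\le v(t)|\hat u(a_0)-1|+v(t)^2+\sum_{\text{triples}}\omega|\hat\Delta| .
\]
We bound the three kinds of triples in turn.

By Proposition~\ref{prop:local}, H\"older's inequality, \eqref{eq:tiny} and
\eqref{eq:lambda}, the term from STEP 3 has second moment at most
\begin{align*}
cV(t)^{7/4}\,\E\int_0^\infty e^{r/8}\lambda(J_r)^{1/4}dr
&\le cV(t)^{7/4}\,\E\Big(\int_0^\infty e^{r}\lambda(J_r)\,dr\Big)^{1/4}\\
&\le c\,e^{-t/4}V(t)^2 .
\end{align*}

For a short triple of STEP 2, Proposition~\ref{prop:local} and \eqref{eq:w} bound the
conditional $L^2$ norm of $\omega\hat\Delta$ by $cV(t)\psi(a\wedge b)$. Here
$\psi(a)=(\lambda((a,a+\ell])/V(a))^{1/8}$, which is bounded and tends to $0$ by
\eqref{eq:lambda}.

For a long triple, the conditional $L^2$ norm of $\omega\hat\Delta$ is at most
\[
c_0V(t)\Big[\kappa\,\frac{|V(a)-V(b)|}{V(a\wedge b)}+\epsilon(a)+\epsilon(b)\Big].
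\]
The fraction is at most $1$. It tends to $0$ as $t\to\infty$, uniformly over bounded
offsets $a-t$ and $b-t$.

Combining these bounds with \eqref{eq:tight}, we obtain
\begin{equation}\label{eq:rec}
\epsilon(t)\le\eta(t)+\kappa\|\hat u(a_0)-1\|_2
+c_0\sqrt{n_1}\Big(\E\sum_{\text{long}}(\epsilon(a)+\epsilon(b))^2\Big)^{1/2},
\end{equation}
where $\eta$ is bounded and tends to $0$.

To see that $\epsilon$ is bounded, let $\hat u_d$ be the output when calls at depth $d$
with level above $t_1$ return the true value of $u$. Let $\bar\epsilon_d$ be the
supremum over $t>t_1$ of the corresponding error. Then $\bar\epsilon_0<\infty$, because
$u\le cV$. The derivation of \eqref{eq:rec} applies with $\hat u_{d+1}$ on the left,
$\hat u_d$ on the right, and the same $\eta$. Using \eqref{eq:base} for levels up to
$t_1$, we get
\[
\bar\epsilon_{d+1}\le c+(\kappa+2c_0\sqrt{n_1})\sqrt\delta\,\bar\epsilon_d
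\le c+\bar\epsilon_d/2 .
\]
So $\bar\epsilon_d$ is bounded in $d$. Almost surely $\hat u_d(t)=\hat u(t)$ for large
$d$, so Fatou's lemma shows that $\epsilon$ is bounded.

Now let $t\to\infty$ in \eqref{eq:rec}. We have just shown that $\|\hat u(a)\|_2$ is
bounded in $a$, so the second term tends to $0$ by \eqref{eq:a0} and \eqref{eq:base}.
By \eqref{eq:tight}, the upper limit of the third term is at most
$\frac12\limsup\epsilon$. Hence $\limsup\epsilon=0$.

\emph{Mean.} If $p=\pi(C)$, then $\E\hat u_d(t)=u(t)$ by \eqref{eq:fix},
Proposition~\ref{prop:local} and induction on $d$. The variables $\hat u_d(t)$ are
bounded in $L^2$, so we may let $d\to\infty$.
\end{proof}

\subsection{The Main Result}
It remains to remove the unknown $\pi(C)$. The random choices in
Algorithm~\ref{alg:rec} do not depend on $p$, and its output is affine in $p$. One run
therefore yields $\hat\alpha(t)$ and $\hat\beta(t)$ with
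$\hat u(t)=\hat\alpha(t)+p\hat\beta(t)$. Proposition~\ref{prop:rec} with $p=0$ and
$p=1$ gives
\begin{equation}\label{eq:ab}
\|\hat\alpha(t)-v(t)\|_2+\|\hat\beta(t)\|_2=o(V(t)).
\end{equation}
Fix $t_*>t_1$ so large that $|\E\hat\beta(t_*)|\le1/2$, and let
$\Gamma=\hat m((-\infty,t_*])+\hat\beta(t_*)$. Since $m(C)=1$, we have
$\E\Gamma\ge1/2$. The two expressions
\[
u(t_*)=1-\pi(C)\,m((-\infty,t_*])=\E\hat\alpha(t_*)+\pi(C)\,\E\hat\beta(t_*)
\]
show that $\pi(C)=(1-\E\hat\alpha(t_*))/\E\Gamma$.

Choose $h>0$ so small that $\gamma\triangleq\E(1-h\Gamma)^2<1$, and choose
$q_1\in(\gamma,1)$. Let $\P(N=j)=(1-q_1)q_1^j$ for $j\ge0$, and let $\Gamma_i$ be copies
of $\Gamma$. With all ingredients independent, define
\[
\hat p=\big(1-\hat\alpha(t_*)\big)\,\frac h{(1-q_1)q_1^N}\prod_{i=1}^N(1-h\Gamma_i),
\qquad
L(x)=\hat\alpha(\log x)+\hat p\,\hat\beta(\log x).
\]
Here $\hat p$ is independent of the run at level $\log x$, and $x$ is measured in the
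new unit.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold. The tuning constants can be chosen, independently of
$x$, so that $L(x)$ and its cost $\mathcal T(x)$ satisfy:
\begin{description}
\item[a)] $\E L(x)=\P(Z>x)$ for every $x>0$;
\item[b)] $\operatorname{Var}L(x)/\P(Z>x)^2$ is bounded over $x>0$ and tends to $0$ as
$x\to\infty$;
\item[c)] $\sup_{x>0}\E\mathcal T(x)<\infty$.
\end{description}
Moreover, $\P(Z>x)\sim H(\log x)/\mu$.
\end{thm}
\begin{proof}
Since $|1-h\E\Gamma|\le\sqrt\gamma<1$, we have
\[
\E\hat p=(1-\E\hat\alpha(t_*))\,h\sum_{j\ge0}(1-h\E\Gamma)^j=\pi(C),\qquad
\E\hat p^2\le c\sum_{j\ge0}(\gamma/q_1)^j<\infty .
\]
The expected cost of $\hat p$ is finite and does not depend on $x$. Hence a) and c)
follow from Proposition~\ref{prop:rec}.

With $t=\log x$, independence and \eqref{eq:ab} give
\[
\|L(x)-v(t)\|_2\le\|\hat\alpha(t)-v(t)\|_2+\|\hat p\|_2\|\hat\beta(t)\|_2=o(v(t)).
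\]
By a), this implies that $u(t)\sim v(t)\sim H(t)/\mu$ and that the relative variance
tends to $0$. The change of unit does not affect these relations, since $H$ is long
tailed. Finally, on any half-line $t\le T$, the norm $\|L(x)\|_2$ is bounded and
$u(t)\ge u(T)>0$. This completes b).
\end{proof}

\begin{rmk}
By Example~\ref{ex}, Theorem~\ref{thm:main} applies to the maximum of every random walk
with finite negative mean and subexponential integrated tail. This does not conflict
with the threshold $3/2$ of \citet{MJB}, since $L(x)$ is not an estimator of their type.
The tuning constants only have to satisfy inequalities, so they can be taken rational.
The asymptotic formula in the theorem is that of \citet{Dy} and, for perpetuities under
first moments, of \citet{Ko}.
\end{rmk}

\section{Functions That Are Not Monotone}\label{sec:neg}
Theorem~\ref{thm:main} provides a countable collection of algorithms, indexed by
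rational tuning constants. They use the law of $(A,B,K)$ and see $\Psi$ only through
(P1) and (P2). For each model satisfying Assumption~\ref{ass}, one of them achieves
\eqref{eq:goal}. No such statement holds under the CRZ conditions alone.

\begin{thm}\label{thm:neg}
There are models $\P_\vartheta$, $0<\vartheta<1$, with a common law of $(A,B,K)$, that
satisfy the CRZ conditions and all of Assumption~\ref{ass} except monotonicity, and
that have the following property. Fix $x\ge1$ and any countable collection of
algorithms that see $\Psi$ only through (P1) and (P2). Then, for some $\vartheta$, none
of them is an unbiased estimator of $\P_\vartheta(Z>x)$ with finite variance and finite
expected cost.
\end{thm}
\begin{proof}
\emph{The models.} Fix a small $\delta>0$. Take independent variables
$\zeta\in\{-1,1,2,\dots\}$, $N\in\{0,1,\dots\}$, $r\in(0,1)$ and
$\varepsilon\in\{0,1\}$. For integers $k\ge1$, let $\P(\zeta\ge k)=\delta k^{-5/4}$ and
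$\P(N\ge k)=\delta k^{-4/3}$. Let $r$ have an atom at every rational in $(0,1)$, and let
$\P_\vartheta(\varepsilon=1)=\vartheta$.

A \emph{state} is a number $z=4^n-\frac12+\sum_{i\ge1}e_i4^{-i}$, with level $n\ge0$ and
digits $e_i\in\{0,1\}$. Let $\Psi(z)$ be the state with digits
$(\varepsilon,e_1,e_2,\dots)$ and level
\[
n'=\max(n+\zeta,\,N\chi),\qquad \chi=\I{e_1+\dots+e_N\ge rN}.
\]
Extend $\Psi$ linearly across the gaps between states, and by a constant to the left of
$1/2$.

Put $A=4^\zeta$. Since $0\le4^{n'}-4^{n+\zeta}\le4^N$, we have
$Az-1\le\Psi(z)\le Az^++4^N+A$. We take $\underline B=-1$, $B=\overline B=4^N+A$ and
$K=2A+4^N$. The tail of $\zeta$ is regularly varying with index $5/4$ and dominates
that of $N$. So all the tail and moment conditions hold.

If $\zeta=-1$ and $N=0$, then $\operatorname{Lip}(\Psi)=1/4$. In general, two states of
the same level with different values of $\chi$ are at least $\frac234^{-N}$ apart, and
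this gives $\operatorname{Lip}(\Psi)\le2A+2\cdot16^N$. Hence
$\E\log\operatorname{Lip}(\Psi)\le-\log4+O(\delta)<0$. The maps preserve the
coordinatewise order on $(n,e_1,e_2,\dots)$. The value $z$ increases in this order, and
$0$ is mapped like the least state. So $Z^{(n)}$ increases, and the CRZ conditions hold.

\emph{The probability $g(\vartheta)=\P_\vartheta(Z>x)$ is not Lipschitz on any
interval.} Let $\Sigma_i=\zeta_1+\dots+\zeta_i$. The level of $Z$ is
\[
\sup_{i\ge1}\,(\Sigma_{i-1}+N_i\chi_i),\qquad
\chi_i=\I{\varepsilon_{i+1}+\dots+\varepsilon_{i+N_i}\ge r_iN_i}.
\]
Couple the coins $\varepsilon_i$ monotonically in $\vartheta$. This shows that $g$ is
nondecreasing.

The event $\mathcal G=\{\Sigma_{j-1}+N_j\le0\text{ for all }j\}$ has positive
probability. Indeed, $\sup_j(\Sigma_{j-1}+N_j)$ is finite by the law of large numbers,
and we may prepend steps with $\zeta=-1$ and $N=0$.

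Fix a rational $\vartheta_0$, and put $\vartheta_\pm=\vartheta_0\pm k^{-1/2}$ for large
$k$. For $i\le k$, let $E_i$ be the event that
\begin{itemize}
\item $2k\le N_i\le3k$ and $r_i=\vartheta_0$;
\item $\chi_i=1$ under $\vartheta_+$ and $\chi_i=0$ under $\vartheta_-$;
\item $\Sigma_{i-1}\le0$, and $\Sigma_{j-1}+N_j\le0$ for all $j\ne i$.
\end{itemize}
Given the first condition, the second has probability at least $3/4$ by Chebyshev's
inequality. The third is independent of both and is implied by $\mathcal G$. So
$\P(E_i)\ge ck^{-4/3}$.

On $E_i$ we have $\Sigma_{i-1}+N_i>k$, so these events are disjoint. On each of them the
level of $Z$ exceeds $k$ under $\vartheta_+$ and is $0$ under $\vartheta_-$. For large
$k$ it follows that $g(\vartheta_+)-g(\vartheta_-)\ge ck^{-1/3}$, while
$\vartheta_+-\vartheta_-=2k^{-1/2}$.

\emph{An information bound.} We use a version of the sequential information inequality
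of \citet{Wo}. The draws in (P1) and (P2) tilt only $(\zeta,N)$. Hence an algorithm
learns about $\vartheta$ only through one independent coin for each map that it draws.
Suppose that it draws $T$ maps and returns $L$, with finite $\E T$ under $\vartheta$ and
$\vartheta'$. By Wald's identity, the relative entropy between the laws of its
transcript is at most
$\E_\vartheta T\,(\vartheta-\vartheta')^2/(\vartheta'(1-\vartheta'))$. Relative entropy
dominates the squared Hellinger distance, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:info}
|\E_\vartheta L-\E_{\vartheta'}L|\le
\Big(\sqrt{\E_\vartheta L^2}+\sqrt{\E_{\vartheta'}L^2}\Big)
\sqrt{\frac{\E_\vartheta T}{\vartheta'(1-\vartheta')}}\;|\vartheta-\vartheta'| .
\end{equation}

Let $\Theta_{i,n}$ be the set of $\vartheta$ for which the $i$th algorithm is unbiased
and $\E_\vartheta(L^2+T)\le n$. If the theorem were false, these sets would cover
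$(0,1)$. By Baire's theorem, one of them would be dense in an open interval, which we
may take bounded away from $0$ and $1$. By \eqref{eq:info}, $g$ would be Lipschitz on
this dense set. Being monotone, it would be Lipschitz on the interval, a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:CRZ}}\label{app:CRZ}
Suppose first that $\Psi$ is nondecreasing. Take $B=\overline B+|\underline B|$ and
$K=A+\overline B$. Condition a) holds because $A\le\operatorname{Lip}(\Psi)$. Condition
b) follows from the $S^*$ hypothesis, since a bounded perturbation does not change the
asymptotics of a long integrated tail.

For c), the upper bound follows from $\Psi(z)\le K\max(z,1)$. For the lower bound it
suffices to take $0<z\le1$. Then
\[
\{\max(A,\underline B)>y\}\subseteq\{\Psi(z)>zy/2\}\cup
\{A>zy/2,\ \underline B\le-zy/2\}.
\]
Integrate the probabilities with respect to $\log y$ over $(t,\infty)$, and use
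\eqref{eq:CRZ} and the long tail of $H$.

Now suppose that the support of $Z$ is $\mathcal S=[z_*,\infty)$. Let
$Z_n'=\lim_k\Psi_{n+1:k}(0)$. This variable has the law of $Z$ and is independent of
$\Psi_1,\dots,\Psi_n$. Since the backward iterates increase,
$\Psi_{1:n}(0)\le\Psi_{1:n}(Z_n')$. By independence and continuity, almost surely
\[
\Psi_1(\Psi_{2:n}(0))\le\Psi_1(\Psi_{2:n}(z))\qquad\text{for all }z\in\mathcal S .
\]
The set $\Psi_{2:n}(\mathcal S)$ is an interval that contains $Z_1'$ and is unbounded
above. Hence $\Psi_1(\Psi_{2:n}(0))\le\Psi_1(z')$ for all $z'\ge Z_1'$. Letting
$n\to\infty$ gives $\Psi_1(Z_1')\le\Psi_1(z')$ for all such $z'$. Using independence and
continuity again, we see that $\Psi_1$ is almost surely nondecreasing on $\mathcal S$.

By stationarity, $\Psi_1$ maps $\mathcal S$ into itself. So the backward iterates of the
modified maps are $\Psi_{1:n}(z_*)$. They converge to $Z$, because
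$\E\log\operatorname{Lip}(\Psi)<0$. The first part of the proof now applies, with
$B=\overline B+|\underline B|+Az_*$ and $K=(A+\overline B)\max(1,z_*)$. \qed

\section{Proof of Lemma \ref{lem:coup}}\label{app:coup}
We keep the unit of \eqref{eq:norm} and take $C=(-\infty,y_0]$, with $y_0\ge0$ to be
chosen. The change of unit in the lemma then moves $y_0$ to $0$. We say that two points
\emph{straddle} $a$ if the smaller is at most $a$ and the larger exceeds $a$. The level
sets of a monotone function are half-lines, and a closed half-line is a limit of open
ones. So it suffices to prove that
\begin{equation}\label{eq:strad}
p_j\triangleq\sup\P(U_j\text{ and }U_j'\text{ straddle }a)\le c\,\theta^j,
\end{equation}
where the supremum is over $a\in\R$ and over starting points in $C$.

\emph{The dual chain.} Let $T_0=a$ and $T_k=\Phi_k^\leftarrow(T_{k-1})$, with $-\infty$
absorbing. Let $N_C$ be the number of $k\ge0$ with $-\infty<T_k\le y_0$. From any point
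of $C$, the chain is absorbed within two steps if $\Phi_1(\log\Psi_2(0))>y_0$. This event
has positive probability, because $\Phi(y)$ is unbounded above for each $y$ by
\eqref{eq:norm}. So $N_C$ has a geometric tail, uniformly in $a$.

Let $Y_n'\le Y_n$ be two paths started in $C$ and driven by the same maps, and let
$k_n=\#\{0\le i\le n:Y_i\in C\}$. Build the dual chain from
$\Phi_n,\Phi_{n-1},\dots,\Phi_1$, in this order. If $Y_n'\le a<Y_n$, then
$Y_i'\le T_{n-i}<Y_i$ for all $i\le n$. In particular, $T_n\in C$, and $T_{n-i}\in C$
whenever $Y_i\in C$. Reversing the order of the maps does not change their law. Summing
over $n$, we find $\theta_0<1$ such that
\begin{equation}\label{eq:dual}
\sum_{n\ge0}\P(Y_n'\le a<Y_n,\ k_n>j)\le\E(N_C-j)^+\le c\,\theta_0^j .
\end{equation}

\emph{The choice of $y_0$.} Suppose that both paths start in $(-\infty,0]$. By the same
argument, the expected number of times at which they straddle $y_0$ is at most the
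expected number of visits to $(-\infty,0)$ by the dual chain started at $y_0$. Such a
visit at time $k$ requires $\Phi_1\circ\cdots\circ\Phi_k(0)>y_0$, and hence $M>y_0$. The
expected number of visits is therefore at most $c_1\P(M>y_0)$, where $c_1$ does not
depend on $y_0$. We choose $y_0$ so that this is at most $1/2$.

Now start anywhere in $C$, and choose $\delta_0>0$ with $\P(\xi\le-\delta_0)>0$. With
positive probability, the first $\lceil y_0/\delta_0\rceil$ maps all have
$\xi\le-\delta_0$. They bring both paths into $(-\infty,0]$ without leaving $C$. Hence
there is $\epsilon_0>0$ such that, from any starting points in $C$, the paths never
straddle $y_0$ with probability at least $\epsilon_0$.

\emph{Renewal.} Let $\iota\ge1$ be the first step of the coupled $Q$-chains in which the
two return times differ. Up to that step we can realize the chains by observing
$(Y_n,Y_n')$ at the visits of $Y_n$ to $C$. The event $\iota=j$ implies that the paths
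straddle $y_0$ at a time $n$ with $k_n\ge j$. By \eqref{eq:dual} and the previous
paragraph,
\[
\P(\iota=j)\le c\,\theta_0^j,\qquad \P(\iota<\infty)\le1-\epsilon_0 ,
\]
uniformly in the starting points. So there are $b\in(1,1/\theta_0)$ and $\gamma_0<1$
with $\E[b^\iota;\iota<\infty]\le\gamma_0$ for all starting points.

By \eqref{eq:dual} again, the probability that $\iota>j$ and that $U_j,U_j'$ straddle
$a$ is at most $c\theta_0^j$. The strong Markov property at $\iota$ now gives
\[
b^jp_j\le c+\gamma_0\max_{i<j}b^ip_i ,\qquad j\ge1 .
\]
Hence $b^jp_j$ is bounded, and \eqref{eq:strad} holds with $\theta=1/b$. \qed

\begin{thebibliography}{99}
\bibitem[Asmussen(2003)]{As}
Asmussen, S. (2003). \emph{Applied Probability and Queues} (2nd ed.). Springer.

\bibitem[Asmussen and Kroese(2006)]{AK}
Asmussen, S., and Kroese, D. P. (2006). Improved algorithms for rare event simulation
with heavy tails. \emph{Adv. Appl. Probab.}, 38, 545--558.

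\bibitem[Asmussen and Sigman(1996)]{AS}
Asmussen, S., and Sigman, K. (1996). Monotone stochastic recursions and their duals.
\emph{Probab. Engrg. Inform. Sci.}, 10, 1--20.

\bibitem[Blanchet et al.(2015)]{BCG}
Blanchet, J., Chen, N., and Glynn, P. W. (2015). Unbiased Monte Carlo computation of
smooth functions of expectations via Taylor expansions. \emph{Proc. Winter Simulation
Conference}.

\bibitem[Blanchet and Glynn(2008)]{BG}
Blanchet, J., and Glynn, P. W. (2008). Efficient rare-event simulation for the maximum
of heavy-tailed random walks. \emph{Ann. Appl. Probab.}, 18, 1351--1378.

\bibitem[Blanchet et al.(2012)]{BLZ}
Blanchet, J., Lam, H., and Zwart, B. (2012). Efficient rare-event simulation for
perpetuities. \emph{Stochastic Process. Appl.}, 122, 3361--3392.

\bibitem[Blanchet and Liu(2012)]{BL}
Blanchet, J., and Liu, J. (2012). Efficient simulation and conditional functional limit
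theorems for ruinous heavy-tailed random walks. \emph{Stochastic Process. Appl.}, 122,
2994--3031.

\bibitem[Chen et al.(2018)]{CRZ}
Chen, B., Rhee, C.-H., and Zwart, B. (2018). Importance sampling of heavy-tailed
iterated random functions. \emph{Adv. Appl. Probab.}, 50, 805--832. Numbering as in
arXiv:1609.03182 (2016).

\bibitem[Collamore et al.(2014)]{CDV}
Collamore, J. F., Diao, G., and Vidyashankar, A. N. (2014). Rare event simulation for
processes generated via stochastic fixed point equations. \emph{Ann. Appl. Probab.}, 24,
2143--2175.

\bibitem[Dean and Dupuis(2009)]{DD}
Dean, T., and Dupuis, P. (2009). Splitting for rare event simulation: a large deviation
approach to design and analysis. \emph{Stochastic Process. Appl.}, 119, 562--587.

\bibitem[Dyszewski(2016)]{Dy}
Dyszewski, P. (2016). Iterated random functions and slowly varying tails.
\emph{Stochastic Process. Appl.}, 126, 392--413.

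\bibitem[Forsythe and Leibler(1950)]{FL}
Forsythe, G. E., and Leibler, R. A. (1950). Matrix inversion by a Monte Carlo method.
\emph{Math. Tables Aids Comput.}, 4, 127--129.

\bibitem[Foss et al.(2013)]{FKZ}
Foss, S., Korshunov, D., and Zachary, S. (2013). \emph{An Introduction to Heavy-Tailed
and Subexponential Distributions} (2nd ed.). Springer.

\bibitem[Glynn and Rhee(2014)]{GR}
Glynn, P. W., and Rhee, C.-H. (2014). Exact estimation for Markov chain equilibrium
expectations. \emph{J. Appl. Probab.}, 51A, 377--389.

\bibitem[Goldie(1991)]{Go}
Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random
equations. \emph{Ann. Appl. Probab.}, 1, 126--166.

\bibitem[Henderson and Glynn(2002)]{HG}
Henderson, S. G., and Glynn, P. W. (2002). Approximating martingales for variance
reduction in Markov process simulation. \emph{Math. Oper. Res.}, 27, 253--271.

\bibitem[Kl\"uppelberg(1988)]{Kl}
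Kl\"uppelberg, C. (1988). Subexponential distributions and integrated tails.
\emph{J. Appl. Probab.}, 25, 132--141.

\bibitem[Korshunov(2016)]{Ko}
Korshunov, D. (2016). A look at perpetuities via asymptotically homogeneous in space
Markov chains. arXiv:1603.08410.

\bibitem[Moka et al.(2019)]{MKJ}
Moka, S., Kroese, D. P., and Juneja, S. (2019). Unbiased estimation of the reciprocal
mean for non-negative random variables. arXiv:1907.01843.

\bibitem[Murthy et al.(2014)]{MJB}
Murthy, K. R. A., Juneja, S., and Blanchet, J. (2014). State-independent importance
sampling for random walks with regularly varying increments. \emph{Stochastic Systems},
4, 321--374.

\bibitem[Rhee and Glynn(2015)]{RG}
Rhee, C.-H., and Glynn, P. W. (2015). Unbiased estimation with square root convergence
for SDE models. \emph{Oper. Res.}, 63, 1026--1043.

\bibitem[Siegmund(1976)]{Si}
Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for
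stochastically monotone Markov processes. \emph{Ann. Probab.}, 4, 914--924.

\bibitem[Wolfowitz(1947)]{Wo}
Wolfowitz, J. (1947). The efficiency of sequential estimates and Wald's equation for
sequential processes. \emph{Ann. Math. Statist.}, 18, 215--230.
\end{thebibliography}

\end{document}
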